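\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A Treewidth Dichotomy for Permutation Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a permutation class $\cC$, the problem $\cC$-Pattern PPM asks whether a given permutation contains a given pattern from~$\cC$. It is polynomial when $\cC$ has bounded treewidth, and Jel\'{\i}nek and Kyn\v{c}l asked whether this accounts for all the polynomial cases.

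We show that it does for every class defined by finitely many forbidden patterns, unless $\mathrm{FPT}=\mathrm{W}[1]$. The same holds for every class definable in monadic second-order logic and, under the nonuniform version of the hypothesis, for every well-quasi-ordered class. No assumption is made on how fast the treewidth grows. The proof rests on a structure theorem, which finds in each such class of unbounded treewidth patterns of large treewidth whose points are held in place by long monotone intervals.

The question remains open for arbitrary classes. We construct a class of unbounded treewidth for which the problem is easy for infinitely many input sizes, so a reduction of our kind is unlikely to cover them all.
\end{abstract}

\section{Introduction}

We identify a permutation $\pi$ of the set $[n]=\{1,\dots,n\}$ with the set of points $(i,\pi(i))$ in the plane. Conversely, any finite point set with distinct horizontal and distinct vertical coordinates represents a permutation. An \emph{embedding} of $\pi$ into $\tau$ is a map from the points of $\pi$ to the points of $\tau$ that preserves both the left-to-right and the bottom-to-top order. If there is one, then $\tau$ \emph{contains} $\pi$, and otherwise it \emph{avoids}~$\pi$.

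Permutation Pattern Matching, or PPM, is the problem of deciding whether a \emph{text} $\tau$ contains a \emph{pattern}~$\pi$. It is NP-complete by a result of Bose, Buss and Lubiw~\cite{BBL}. On the other hand, the algorithm of Guillemot and Marx~\cite{GM}, as improved by Fox~\cite{Fox}, solves it in time $2^{O(|\pi|^2)}|\tau|$.

A \emph{permutation class} is a set of permutations closed downwards under containment. It is \emph{proper} if it omits some permutation. We write $\Av(F)$ for the class of permutations avoiding every member of $F$, and call this class \emph{finitely based} if $F$ is finite. We study the following problem for a fixed class~$\cC$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
$\cC$-Pattern PPM\\
\begin{tabular}{rl}
\textit{Instance:} & A pattern $\pi\in\cC$ and an arbitrary text $\tau$.\\
\textit{Question:} & Is there an embedding of $\pi$ into $\tau$?
\end{tabular}}}
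\end{center}

Let $G_\pi$ be the graph on the points of $\pi$ with a \emph{blue} edge between any two points in consecutive positions and a \emph{red} edge between any two points with consecutive values. Two points may be joined by an edge of each color. We write $\tw(\pi)$ for the treewidth of~$G_\pi$. Ahal and Rabinovich~\cite{AR} solved PPM in time $|\tau|^{O(\tw(\pi))}$; see also Berendsohn, Kozma and Marx~\cite{BKM}. Hence $\cC$-Pattern PPM is polynomial whenever $\cC$ has bounded treewidth.

Jel\'{\i}nek and Kyn\v{c}l~\cite{JK} found the first proper classes for which the problem is NP-complete, and classified the classes with one forbidden pattern. They asked whether bounded treewidth characterizes the polynomial cases, and more specifically whether unbounded treewidth implies NP-hardness. Jel\'{\i}nek, Opler and Pek\'arek~\cite{JOP20} confirmed this for monotone grid classes and for certain more general grid classes. They later proved~\cite{JOP21} a conditional lower bound for classes with the so-called long path property. These results start from an explicit grid-like structure in the class, which forces treewidth $\Omega(\sqrt n)$ on some permutations of size~$n$.

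Our main result needs only that the treewidth is unbounded. We call a class \emph{MSO-definable} if it is defined by a sentence of monadic second-order logic in the language of the two linear orders. Finitely based classes are MSO-definable, and so are grid classes and merges built from them.

\begin{theorem}\label{thm-main}
Assume that $\mathrm{FPT}\neq\mathrm{W}[1]$. Let $\cC$ be a finitely based permutation class or, more generally, an MSO-definable one. Then $\cC$-Pattern PPM can be solved in polynomial time if and only if $\cC$ has bounded treewidth.
\end{theorem}

We rule out polynomial algorithms by a parameterized reduction from the clique problem, and do not claim NP-hardness. The parameter cannot be the size of the pattern, because of the Guillemot--Marx algorithm. Instead, our patterns are long but consist of few monotone pieces.

The proof applies to further classes. An \emph{interval} of a permutation is a set of points that is consecutive in both orders. We call $\cC$ \emph{stretchable} if there is an $\ell\ge2$ such that $\cC$ is closed under replacing a monotone interval of $\ell$ points by a longer one of the same direction. A class is \emph{well-quasi-ordered} if it has no infinite antichain. A class of unbounded treewidth is \emph{minimal} if all its proper subclasses have bounded treewidth.

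\begin{theorem}\label{thm-general}
Let $\cC$ be a class of unbounded treewidth that is stretchable, well-quasi-ordered, or minimal. If $\cC$-Pattern PPM can be solved in polynomial time, then there is a constant $c$ such that, for every fixed $k$, the $k$-Clique problem on $n$-vertex graphs can be solved in time $O(n^c)$.
\end{theorem}

We do not settle the question for all classes, and our last result indicates why.

\begin{theorem}\label{thm-easy}
There are a class $\cC$ of unbounded treewidth, a constant $c$, and an algorithm for $\cC$-Pattern PPM such that, for infinitely many $n$, the algorithm solves every instance with $|\tau|\le n$ in time~$n^c$.
\end{theorem}

If our reduction worked for this class, then for every $k$ it would solve $k$-Clique for infinitely many graph sizes with an exponent independent of~$k$.

Section~\ref{sec-hard} introduces patterns that we call scaffolds and reduces the clique problem to matching them. Section~\ref{sec-find} finds scaffolds in the classes above and proves Theorems~\ref{thm-main} and~\ref{thm-general}. Its main tools are Korhonen's theorem on induced grid minors and the Marcus--Tardos theorem. Theorem~\ref{thm-easy} is proved in Section~\ref{sec-easy}.

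\section{Hardness of matching scaffolds}\label{sec-hard}

Earlier reductions~\cite{JK,JOP21} use long monotone sequences, called anchors, to control where a pattern can be embedded. We take over this idea. The difference is that we cannot design the pattern, so we must allow the anchors to be placed arbitrarily.

A \emph{cut} is a vertical or horizontal line. A finite set of cuts divides the plane into closed, possibly unbounded rectangles, called \emph{boxes}. The cuts \emph{isolate} a point $p$ of a permutation $P$ if $p$ lies on none of them and its box contains no other point of~$P$.

\begin{definition}
A \emph{scaffold} is a permutation $P$ with the following data. First, there is a family of disjoint two-point intervals, called \emph{anchors}. Each anchor has a vertical and a horizontal cut passing between its two points. The points outside the anchors are \emph{plain}. Second, there is a sequence $z_1,\dots,z_r$ of distinct plain points, called \emph{pins}, each with one cut passing through it. We require that
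\begin{itemize}
\item[(S1)] each pin $z_i$ is isolated by the cuts of the anchors and of $z_1,\dots,z_{i-1}$,
\item[(S2)] every other plain point is isolated by the set of all the cuts, and
\item[(S3)] the union of two anchors is never a monotone interval.
\end{itemize}
Let $G'_P$ be obtained from $G_P$ by deleting the blue edges at each pin with a vertical cut and the red edges at each pin with a horizontal cut. The \emph{width} of the scaffold is $\tw(G'_P)$.
\end{definition}

Let $P[m]$ be the permutation obtained by replacing each anchor by a monotone interval of $m$ points with the same direction. A class $\cC$ \emph{supports} $P$ if $P[m]\in\cC$ for all $m\ge2$. This section proves the following statement.

\begin{theorem}\label{thm-reduction}
There is a computable function $w$ with the following property. Given $k\ge 2$, a scaffold $P$ of width at least $w(k)$, and a graph $H$ with $n$ vertices and at least one edge, we can construct an integer $m$ and a text $\tau$ such that $\tau$ contains $P[m]$ if and only if $H$ has a clique of size~$k$. Both permutations have size $O(|P|^2n^4)$. After a preprocessing that depends only on $P$ and $k$, the construction takes polynomial time.
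\end{theorem}

We will need to know which points can share a box with an anchor point.

\begin{observation}\label{obs-face}
Consider the boxes determined by all the cuts of a scaffold. Let $a$ be the right point of an increasing anchor. Then the box of $a$ contains at most one other point $b$, and such a $b$ is the left point of another increasing anchor, lying above and to the right of~$a$. The statements obtained by reflection hold as well.
\end{observation}
\begin{proof}
If a plain point $p$ were in the box of $a$, then no subset of the cuts would isolate~$p$. The two cuts of any anchor with a point in the box form two sides of the box. The anchor of $a$ supplies the left and the bottom side, so another anchor has to supply the right and the top side.
\end{proof}

In this situation we say that $a$ and $b$ \emph{face} each other.

\subsection{Circuits}

We turn $G'_P$ into a graph $J$ of maximum degree at most $3$, whose vertices are called \emph{ports}. Each plain point is split into a \emph{blue port}, which keeps its blue edges, and a \emph{red port}, which keeps its red edges. These two ports are joined by an \emph{inner} edge. An anchor point remains a single port, which counts as both its blue and its red port. The two parallel edges inside an anchor are replaced by one inner edge. All other edges are \emph{outer}. Every port is incident to exactly one inner edge, and $\tw(J)\ge\tw(G'_P)$.

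A \emph{$k$-circuit} in $J$ consists of disjoint cycles $Z_v$, one for each vertex $v$ of the $k\times k$ grid, and a path from $Z_v$ to $Z_{v'}$ for each ordered pair $(v,v')$ of adjacent vertices of the grid. These paths, called \emph{connectors}, are pairwise disjoint and meet the cycles only at their ends. Moreover, the first and the last edge of each connector are inner.

\begin{lemma}\label{lem-circuit}
There is a computable function $w$ such that $J$ contains a $k$-circuit whenever $P$ has width at least $w(k)$.
\end{lemma}
\begin{proof}
In the $k\times k$ grid, double every edge and expand every vertex into a cycle, obtaining a cubic planar graph. Then replace each vertex of this graph by the following gadget. It has a center and two concentric hexagons $s_0t_0s_1t_1s_2t_2$ and $s'_0t'_0s'_1t'_1s'_2t'_2$. The center is adjacent to each $s_i$, each $t_i$ is adjacent to $s'_i$, and the three original edges are attached to $t'_0,t'_1,t'_2$. The resulting graph is again cubic and planar. By the grid minor theorem~\cite{RS}, $J$ contains a subdivision of it once $\tw(J)$ exceeds a computable function of~$k$.

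Choosing a perfect matching in each hexagon of a gadget yields three internally disjoint paths from the center to $t'_0,t'_1,t'_2$. Each hexagon shifts the indices by $0$ or $-1$, so all three cyclic shifts are available. One of the three edges of $J$ at the center is inner. We choose the shift so that the path starting with this edge continues towards another cycle. Doing this in every gadget gives a $k$-circuit.
\end{proof}

\subsection{The reduction}

We begin with the standard encoding of cliques by Grid Tiling, due to Marx; see~\cite{book}. Let $V(H)=[n]$ and $N=n^2$. To each $v=(r,s)\in[k]^2$ assign a list of exactly $N$ pairs, with repetitions allowed. For $r=s$ the list consists of all the pairs $(a,a)$, and for $r\ne s$ of all the pairs $(a,b)$ with $ab\in E(H)$. Then $H$ has a $k$-clique if and only if we can choose a position $i_v\in[N]$ in each list so that neighbors with the same $r$ agree on $a$, and neighbors with the same $s$ agree on~$b$. Write each agreement as two inequalities. This gives one condition
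\begin{equation}\label{eq-csp}
\varphi(i_v)\le\psi(i_{v'})
\end{equation}
for each ordered pair $(v,v')$ of neighbors, where $\varphi,\psi\colon[N]\to[N]$ depend on the pair.

Fix a $k$-circuit in $J$. Direct each cycle cyclically and each connector from its start to its end. To every edge $e$ of the circuit we assign two functions $\varphi_e,\psi_e\colon[N]\to[N]$. On the connector of $(v,v')$, we put $\varphi_e=\varphi$ for the first edge and $\psi_e=\psi$ for the last edge, with $\varphi,\psi$ as in~\eqref{eq-csp}. All the remaining functions are identities. A \emph{solution} assigns a value $\val(s)\in[N]$ to each port $s$ so that
\begin{equation}\label{eq-edge}
\varphi_e(\val(s))\le\psi_e(\val(s'))\quad\text{for every edge $e$ of the circuit, directed from $s$ to $s'$.}
\end{equation}
A solution is constant on each cycle, and these constants satisfy~\eqref{eq-csp}. Conversely, values satisfying~\eqref{eq-csp} extend to a solution if we give the value $\varphi(i_v)$ to the internal ports of the connector of $(v,v')$. Thus a solution exists if and only if $H$ has a $k$-clique.

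Next we choose signs $\xi(p),\eta(p)\in\{1,-1\}$ for all $p\in P$, subject to two rules.
\begin{itemize}
\item[(a)] Both ends of a blue outer edge of the circuit have $\xi=1$ if the edge is directed to the right, and $\xi=-1$ otherwise. Both ends of a red outer edge of the circuit have $\eta=1$ if the edge is directed upwards, and $\eta=-1$ otherwise.
\item[(b)] We have $\xi(p)=-\eta(p)$ if $p$ is in an increasing anchor, and $\xi(p)=\eta(p)$ if $p$ is in a decreasing anchor.
\end{itemize}
A conflict could arise only at a port with two outer edges in the circuit. One of these edges enters the port and the other leaves it. At a plain point, they have the same color and lie on opposite sides, so they point the same way. At a point of an increasing anchor, the two neighbors are to the left and below, or to the right and above, so (a) prescribes opposite signs. At a decreasing anchor it likewise prescribes equal signs. Hence the signs exist.

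The blue outer edges of the circuit group the points of $P$ into maximal paths, possibly trivial, which we call \emph{columns}. Number the columns $1,2,\dots$ from left to right, and let $c(p)$ be the number of the column of~$p$. Define \emph{rows} and $r(p)$ in the same way from the red outer edges. The sign $\xi$ is constant on columns and $\eta$ is constant on rows. The two points of an anchor lie in two consecutive columns and two consecutive rows. A pin with a vertical cut forms a column by itself, and a pin with a horizontal cut forms a row by itself.

The text $\tau$ consists of copies of the points of $P$ and of one body for each anchor. The \emph{$(i,j)$-copy} of a point $p=(x,y)$ has the horizontal and vertical coordinates
\[
\bigl(c(p),\ \xi(p)\,i,\ x,\ j\bigr)\qquad\text{and}\qquad\bigl(r(p),\ \eta(p)\,j,\ y,\ i\bigr),
\]
which are compared lexicographically. It represents the value $i$ at the blue port of $p$ and the value $j$ at the red port.
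\begin{itemize}
\item A plain point has an $(i,j)$-copy for each $(i,j)\in[N]^2$, except for the pairs that violate~\eqref{eq-edge} on its inner edge, if this edge is in the circuit. Each such copy is a single point.
\item An anchor point has an $(i,i)$-copy for each $i\in[N]$. This copy is expanded into a monotone interval of $\tau$ in the direction of the anchor. Its length is $2N$ if the inner edge $e$ of the anchor is not in the circuit. Otherwise its length is $2N-\varphi_e(i)$ at the tail of $e$, and $2N+\psi_e(i)$ at the head.
\end{itemize}
Let $T\le 3N^2|P|$ be the total number of points in the copies, and put $M=2T+1$. The \emph{body} of an anchor $\{a,a'\}$ is a monotone interval of $M$ points in the direction of the anchor. The first entries of its two coordinates are $(c(a)+c(a'))/2$ and $(r(a)+r(a'))/2$.

Finally, let $m=M+4N$ and $\pi=P[m]$. The lengths are chosen so that a body and one copy of each of its two anchor points have at least $m$ points in total if and only if their values do not violate~\eqref{eq-edge} on the inner edge. By (b), two copies of one anchor point are arranged against the direction of the anchor.

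\subsection{Correctness}

Theorem~\ref{thm-reduction} follows from the next proposition.

\begin{proposition}
The text $\tau$ contains $\pi$ if and only if there is a solution.
\end{proposition}
\begin{proof}
Given a solution, select for each $p\in P$ the copy representing the values of its ports. Let $q$ be the right neighbor of $p$ in~$P$. If $c(p)<c(q)$, the copy of $p$ is to the left of the copy of~$q$. Otherwise their blue ports are joined by an outer edge of the circuit, and by (a) and~\eqref{eq-edge} their values $i,i'$ satisfy $\xi(p)i\le\xi(q)i'$. So the conclusion is the same. The vertical order is analogous. Thus the selected copies are arranged like $P$. Together with the bodies they contain $\pi$, since every anchor has at least $m$ points available.

For the converse, let $f$ be an embedding of $\pi$ into~$\tau$. We use the word anchor also for the corresponding interval of~$\pi$.

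\emph{The middle point of each anchor is mapped to its body.} Order the anchors from left to right. The middle point of the $j$th anchor has at least $(j-1)M+T$ points of $\pi$ to its left. At most this many points of $\tau$ lie to the left of the $j$th body, so the image of the middle point is not among them. By symmetry, the image is not to the right of the body either.

We can now define a projection $\pr$ from both $\pi$ and $\tau$ to~$P$. A plain point of $\pi$ projects to itself, and the points of a copy of $p$ project to~$p$. We split each anchor of $\pi$ just after its middle point, and each body just after the image of that point. The left parts project to the left point of the anchor of $P$, and the right parts to its right point. For every $q\in\pi$, the points $\pr(q)$ and $\pr(f(q))$ then lie on the same side of each cut of an anchor.

\emph{Each plain point is mapped to one of its copies.} Suppose that this holds for a pin $z$, say with a vertical cut. Since $z$ forms a column by itself, $\pr(q)$ and $\pr(f(q))$ never lie strictly on opposite sides of this cut. Hence (S1) gives the claim for $z_1,\dots,z_r$ by induction, and (S2) then gives it for the other plain points. It also follows that if $q$ is in an anchor of $\pi$, then $\pr(f(q))$ is in the box of $\pr(q)$. By Observation~\ref{obs-face}, it equals $\pr(q)$ or faces it.

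\emph{Each anchor is mapped into its own body and the copies of its own two points.} Suppose not. By symmetry, there is an increasing anchor $A$ with right point $a$ such that some point $u\in f(A)$ projects to a point $b$ facing~$a$. Choose the rightmost such $A$, and let $B$ be the anchor of~$b$.

By (S3), some point $p\in P$ lies between $a$ and $b$ horizontally or vertically, say horizontally. It is plain, because no cut separates $a$ from~$b$. Thus $f(p)$ is a copy of $p$, and lies to the left of the body of~$B$. As $u$ is to the left of $f(p)$, it belongs to a copy $R$ of~$b$. The set $f(B)$ is to the right of $f(p)$ and above~$u$. Since $R$ is an interval of $\tau$, the set $f(B)$ lies above and to the right of all of~$R$.

No copy of $a$ or $b$ lies above and to the right of~$R$. Indeed, such a copy would have to belong to the column and the row of~$b$. If it represented the value $i'$ and $R$ the value $i$, we would have both $\xi(b)i'>\xi(b)i$ and $\eta(b)i'>\eta(b)i$, contrary to (b). The body of $A$ is to the left of~$R$. By the choice of $A$, it follows that $f(B)$ lies in the body of $B$ and the copies of the right point of~$B$. It meets at most one of these copies, so it has at most $M+3N<m$ points. This is a contradiction.

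The image of an anchor meets at most one copy of each of its two points. Since $M+3N<m$, it meets exactly one of each. Therefore $f$ selects a unique copy of every point of $P$, and so a value for every port. Condition~\eqref{eq-edge} holds on the inner edges of plain points by the choice of their copies, and on those of anchors by the choice of the lengths. On outer edges it follows from (a), because the selected copies are ordered as in~$P$.
\end{proof}

\section{Scaffolds in classes of unbounded treewidth}\label{sec-find}

We now prove the structural part of our results.

\begin{theorem}\label{thm-structure}
Let $\cC$ be a proper class of unbounded treewidth that is stretchable, well-quasi-ordered, or minimal. Then $\cC$ supports scaffolds of arbitrarily large width.
\end{theorem}

We first find a pattern of large treewidth that leaves many unused points between its columns and between its rows. We then build anchors and pins from these points.

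\subsection{Tools}

\begin{lemma}\label{lem-congestion}
Suppose that each vertex $v$ of a graph $F$ is assigned a nonempty connected set $X_v$ of vertices of a graph~$G$. Suppose that the sets of adjacent vertices intersect or are joined by an edge, and that every vertex of $G$ is in at most $c$ sets. Then $\tw(F)+1\le c(\tw(G)+1)$.
\end{lemma}
\begin{proof}
In a tree decomposition of $G$, replace each bag $B$ by $\{v: X_v\cap B\ne\emptyset\}$. The result is a tree decomposition of~$F$.
\end{proof}

A graph $F$ is an \emph{induced minor} of $G$ if there are disjoint nonempty connected sets $X_v\subseteq V(G)$, for $v\in V(F)$, such that $X_u$ and $X_v$ are joined by an edge exactly when $uv\in E(F)$. Every planar graph is an induced minor of a grid, so Korhonen's theorem for grids can be stated as follows.

\begin{theorem}[Korhonen~\cite{Kor}]\label{thm-kor}
For every planar graph $F$ and every $\Delta$, each graph of maximum degree at most $\Delta$ and sufficiently large treewidth has $F$ as an induced minor.
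\end{theorem}

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm-mt}
For every proper class $\cC$ there is an integer $d$ with the following property. If $\pi\in\cC$ and we choose $r$ disjoint vertical and $s$ disjoint horizontal strips, then at most $d(r+s)$ of their $rs$ intersections contain a point of~$\pi$.
\end{theorem}

\begin{theorem}[Haxell~\cite{Hax}]\label{thm-hax}
If the vertices of a graph of maximum degree at most $\Delta\ge1$ are partitioned into sets of size at least $2\Delta$, then some independent set contains one vertex from each of them.
\end{theorem}

\subsection{Frames}

A \emph{frame} in a permutation $\pi$ is a subset $\rho\subseteq\pi$ with two partitions, one into \emph{columns} of points consecutive in the horizontal order of $\rho$, and one into \emph{rows} of points consecutive in its vertical order. Every column and row has at most three points, and a column and a row share at most one point. The \emph{graph of the frame} has the columns and rows as vertices, two of them being adjacent if they share a point. A \emph{gap} is the open strip between two consecutive columns or two consecutive rows. The frame is \emph{$K$-spread} if every gap contains at least $K$ points of~$\pi$.

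\begin{lemma}\label{lem-frame}
For all $t$ and $K$, every permutation of sufficiently large treewidth has a $K$-spread frame whose graph has treewidth at least~$t$.
\end{lemma}
\begin{proof}
Divide the positions of $\pi$ into consecutive \emph{blocks} of size between $K$ and $2K$, and do the same with the values. Let $\Gamma$ be the graph on all the blocks with two kinds of edges. A \emph{straight} edge joins two consecutive blocks on the same axis. A \emph{cross} edge joins the two blocks of a point of~$\pi$. The degrees in $\Gamma$ are at most $2K+2$, and Lemma~\ref{lem-congestion} gives $\tw(\pi)+1\le2K(\tw(\Gamma)+1)$.

Fix a connected planar graph $F$ of maximum degree $3$ and treewidth at least~$t$. Form a planar graph $F'$ by replacing each edge $e=uv$ by a path $ue_1e_2e_3e_4e_5v$ and adding a vertex $e'_3$ adjacent to $e_2$ and~$e_4$. By Theorem~\ref{thm-kor}, we may assume that $F'$ is an induced minor of $\Gamma$, with sets~$X_y$.

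For an edge $e=uv$ of $F$, shrink $X_{e_1}$ to the interior of a shortest path from $X_u$ to $X_{e_2}$ through~$X_{e_1}$. Now exactly one vertex $s$ of $X_{e_1}$ has a neighbor in~$X_u$. Treat $X_{e_5}$ in the same way, obtaining a vertex $s'$ with a neighbor in~$X_v$. Take an induced path from $s$ to $s'$ in $X_{e_1}\cup\dots\cup X_{e_5}$, and another one with $X_{e'_3}$ in place of~$X_{e_3}$. These paths are distinct and the straight edges form a forest. So one of the paths, call it $Q_e$, contains a cross edge~$f_e$.

Let $U$ be the union of the sets $X_u$ for $u\in V(F)$ and of the paths~$Q_e$. Deleting all the edges $f_e$ from $\Gamma[U]$ leaves one component for each vertex of~$F$. Hence, if we contract all the straight edges of $\Gamma[U]$, the resulting graph still has $F$ as a minor, and thus contains a subdivision of~$F$. Its vertices are maximal sequences of consecutive blocks from~$U$. For each edge of the subdivision, choose one point of $\pi$ that gives rise to it. These points form a frame whose graph is the subdivision. Every gap contains a whole block outside $U$, so the frame is $K$-spread.
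\end{proof}

\subsection{Anchors and pins}

A gap need not contain a long monotone interval, since its points may be scattered among the rows or columns of the frame. The next lemma shows that such gaps can be cut by pins instead. It is essential that $K$ does not depend on the frame.

\begin{lemma}\label{lem-scaffold}
For every proper class $\cC$ and every $\ell\ge2$ there is a $K$ with the following property. Let $t\ge3$, and let $\pi\in\cC$ have a $K$-spread frame $\rho$ whose graph has treewidth at least $2t+1$. Then there is a scaffold $P$ of width at least $t$ with $|P|\le19|\rho|$ and $P[\ell]\in\cC$.
\end{lemma}
\begin{proof}
Let $d$ be as in Theorem~\ref{thm-mt} and put $K=1014\,d\,(15\ell)^2$.

\emph{Step 1: rods.} Choose a family of maximum cardinality of disjoint monotone sequences in $\pi\setminus\rho$, each with $3\ell$ points, such that each of them is an interval in the union of $\rho$ and the family. We call its members \emph{rods}. Draw a vertical and a horizontal line through every point of $\rho$ and through the first point of every rod. These lines determine open vertical and horizontal \emph{strips}, whose intersections are \emph{cells}.

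The horizontal extent of a rod meets only the strips next to its own vertical line, and similarly for its vertical extent. So the two strips of a cell meet the extents of at most four rods. If the cell contained a monotone sequence of $15\ell$ points of $\pi$, we could replace these rods by five new ones. By the Erd\H{o}s--Szekeres theorem, every cell therefore contains at most $(15\ell)^2$ points of~$\pi$.

A rod is either contained in a given gap or disjoint from it. Call a gap \emph{bare} if it contains no rod. A bare gap is a single strip, and none of its points lies on a drawn line. It thus has at least $1014d$ nonempty cells.

\emph{Step 2: candidates.} Consider the graph whose vertices are the strips and whose edges are the nonempty cells. By Theorem~\ref{thm-mt}, each of its nonempty subgraphs has a vertex of degree at most~$2d$. We may therefore direct its edges so that all indegrees are at most~$2d$. For each bare gap, take $1012d=23\cdot44d$ outgoing edges and one point of $\pi$ in each of these cells. We call such a point a \emph{candidate}. The gap is its \emph{home}, and the other strip of its cell is its \emph{target}.

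Two candidates \emph{conflict} if their targets are parallel and have fewer than six drawn lines between them. A candidate is in fewer than $22d$ conflicts. Split the candidates of each home into $23$ sets of size $44d$. By Theorem~\ref{thm-hax}, we can keep exactly $23$ candidates for each home so that no two conflict. We discard the rest.

At most one candidate lies within the horizontal extent of a rod, and at most one within its vertical extent. So we can shorten each rod to $\ell$ points that form an interval in the union of $\rho$, the rods and the candidates. Choose two consecutive points of each shortened rod as an anchor. Let $Q$ consist of $\rho$, the anchors and the candidates. Then $\pi$ contains $Q[\ell]$. Moreover,
\begin{itemize}
\item[$(*)$] between any two candidates with vertical targets there is, in the horizontal order, a whole anchor or a whole vertical gap, and symmetrically for horizontal targets.
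\end{itemize}
To see this, take six consecutive lines between the targets and look at the middle four. Either one of them belongs to a rod, or they pass through four points of $\rho$, which cannot all be in one column.

\emph{Step 3: pins.} Start with the cuts of the anchors. A gap is \emph{uncut} if it contains no cut; at the start, these are the bare gaps. We claim that as long as there is an uncut gap, the current cuts isolate in $Q$ a candidate whose home is uncut. We make this candidate the next pin, with its cut parallel to its home, and repeat until every gap is cut.

To prove the claim, let $g\ge1$ be the number of uncut gaps. The vertical cuts divide the plane into closed vertical \emph{bands}, and the horizontal cuts into closed horizontal bands. A candidate is \emph{aimed} at the band that contains it and is parallel to its target. This band is unique, as the cut of a pin is perpendicular to its target.

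Consider a band containing $a$ uncut gaps. It contains at most $3(a+1)$ points of $\rho$ and at most two anchor points. By $(*)$, at most $a+1$ candidates are aimed at it. Call the band \emph{wide} if $a\ge1$ and \emph{narrow} otherwise. At most one candidate is aimed at a narrow band. For a wide band, call the points just listed its \emph{obstacles}. There are at most $6a+2a+2a=10a$ of them.

There are $23g$ candidates with an uncut home, and at most $2g$ of them are aimed at wide bands. Let $z$ be one of the others. Its box is $V\cap W$, where $V$ is the wide band containing its home and $W$ is the narrow band it is aimed at. Suppose that this box contains another point $y\in Q$. Then $y$ is not aimed at $W$, so it is an obstacle of~$V$. There are at most $10g$ obstacles in total, counted once for each wide band. Each lies in at most two bands perpendicular to that wide band, and a narrow band $W$ determines~$z$. Hence at most $20g$ of these candidates fail to be isolated. Since $2g+20g<23g$, the claim follows.

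\emph{Step 4: the scaffold.} Discard the candidates that did not become pins. For each pin, keep the at most four anchors whose cuts bounded its box when it was chosen. Keep also one anchor in each gap that is not bare, and discard the other anchors with their cuts. Condition (S1) holds, and every gap still contains a cut. As there are fewer than $2|\rho|$ gaps, at most $19|\rho|$ points remain.

Since every gap is cut, a box contains at most one point of~$\rho$. By (S1), such a box contains no pin. Delete each point of $\rho$ that shares its box with an anchor point, and let $P$ be the resulting set. It satisfies (S1) and (S2), and $P[\ell]\in\cC$.

For a column $L$ of the frame, let $X_L$ be the set of points of $P$ strictly between the nearest vertical cut to the left of $L$ and the nearest one to its right. A missing cut imposes no restriction. These sets are disjoint. The cuts of the pins lie in gaps, so $X_L$ contains no pin with a vertical cut, and its points form a blue path in~$G'_P$. Define $X_L$ for rows symmetrically. If a column $L$ and a row $L'$ share a point of $\rho$, then $X_L\cap X_{L'}$ contains this point or an anchor point from its box. Lemma~\ref{lem-congestion} with $c=2$ gives $\tw(G'_P)\ge t$.

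It remains to ensure (S3). Whenever two anchors form a monotone interval, delete its two middle points and make the other two an anchor. The new cuts separate the same pairs of remaining points as the old ones, so (S1) and (S2) are preserved, and so is $P[\ell]\in\cC$. Apart from parallel edges, this operation only suppresses two vertices of degree $2$ in $G'_P$. The treewidth, being at least $3$, does not change.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-structure}}

Fix $t\ge3$. If $\cC$ is stretchable with constant $\ell$, then Lemmas~\ref{lem-frame} and~\ref{lem-scaffold} give a scaffold $P$ of width at least $t$ with $P[\ell]\in\cC$. Stretching the anchors one at a time shows that $\cC$ supports~$P$.

In the other two cases, $\cC$ has the following property: for every $w_1$ there are $w_2$ and $g$ such that each member of $\cC$ of treewidth at least $w_2$ contains a pattern of size at most $g$ and treewidth at least~$w_1$. For a well-quasi-ordered class, this holds because its members of treewidth at least $w_1$ have finitely many minimal elements. For a minimal class, take any $\sigma\in\cC$ with $\tw(\sigma)\ge w_1$ and use that $\cC\cap\Av(\sigma)$ has bounded treewidth.

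Choose $w_1$ so that treewidth at least $w_1$ guarantees a $2$-spread frame whose graph has treewidth at least $2t+1$. Let $\ell$ be arbitrary and let $K$ be as in Lemma~\ref{lem-scaffold}. Some $\pi\in\cC$ has a $K$-spread frame $\rho$ whose graph has treewidth at least $2w_2+1$. By Lemma~\ref{lem-congestion}, $\tw(\rho)\ge w_2$. So there is a set $\sigma\subseteq\rho$ with $|\sigma|\le g$ and $\tw(\sigma)\ge w_1$, and $\sigma$ has a $2$-spread frame $\rho'$ whose graph has treewidth at least $2t+1$.

The closure of a gap of $\rho'$ contains at least four points of $\rho$, so this gap contains a gap of~$\rho$. Thus $\rho'$ is $K$-spread in~$\pi$. Lemma~\ref{lem-scaffold} gives a scaffold $P$ of width at least $t$ with $|P|\le19g$ and $P[\ell]\in\cC$. There are only finitely many scaffolds of this size, so one of them occurs for infinitely many~$\ell$. This scaffold is supported by~$\cC$.\qed

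\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-general}}

For the class of all permutations, a polynomial algorithm would give $\mathrm{P}=\mathrm{NP}$ by~\cite{BBL}. So we assume that $\cC$ is proper.

For Theorem~\ref{thm-general}, fix $k$ and a scaffold of width at least $w(k)$ supported by~$\cC$. Theorem~\ref{thm-reduction} reduces $k$-Clique to $\cC$-Pattern PPM. The instances have size $O(n^4)$, and the exponent of the running time does not depend on~$k$. This proves the theorem.

For Theorem~\ref{thm-main}, the case of bounded treewidth is covered by~\cite{AR}. For the other case, we first check that $\cC$ is stretchable. If $\cC=\Av(F)$ with $F$ finite, let $\ell\ge2$ bound the sizes of the members of~$F$. An occurrence of such a member uses at most $\ell$ points of a stretched interval, so it was present before the stretching.

Now let $\cC$ be defined by an MSO sentence of quantifier rank~$q$. There are finitely many MSO types of rank $q$, so for some $2\le\ell<\ell'$ the increasing permutations of sizes $\ell$ and $\ell'$ have the same type. The same then holds for the decreasing ones. Replacing an interval by a permutation of the same type preserves the type of the whole permutation, since in the Ehrenfeucht--Fra\"{\i}ss\'e game the moves outside the interval can be copied; see~\cite{Mak}. We can thus lengthen a monotone interval of $\ell$ points by $\ell'-\ell$ as often as we wish. The remaining lengths follow because $\cC$ is closed downwards.

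In both cases, membership in $\cC$ is decidable. Given $k$, we enumerate scaffolds until we find one of width at least $w(k)$ with $P[\ell]\in\cC$. The search ends by Theorem~\ref{thm-structure}, and $\cC$ supports the scaffold found. A polynomial algorithm for $\cC$-Pattern PPM would now solve $k$-Clique in time $f(k)n^{O(1)}$ with $f$ computable. Since this problem is W[1]-complete~\cite{book}, we would have $\mathrm{FPT}=\mathrm{W}[1]$.\qed

\section{Patterns of locally bounded treewidth}\label{sec-easy}

Theorem~\ref{thm-easy} rests on the fact that large treewidth need not be visible in small subpatterns. The construction is modeled on the layered wheels of Sintiari and Trotignon~\cite{ST} and the power graphs of Lozin, Razgon and Zamaraev~\cite{LRZ}.

\begin{lemma}\label{lem-wheel}
For all $t,g\ge1$ there is a permutation of treewidth at least $t$ in which every pattern of size at most $g$ has treewidth less than~$72$.
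\end{lemma}
\begin{proof}
Put $h=2t+1$ and $R=2g+1$, and let $I=\{0,1,\dots,hR^h\}$. The \emph{level} of $s\in I$ is the largest $i\le h$ such that $R^i$ divides~$s$. For each $i<h$, join every two consecutive numbers $s<s'$ of level $i$ by an \emph{arc} of level~$i$. Let $\pi$ consist of the points $(s,s)$ for $s\in I$, and a point $(s+\frac13,s'-\frac13)$ for each arc.

For each $i<h$, the points of the numbers and arcs of level $i$ form a connected set in~$G_\pi$. For each $j<h$, so do the points with horizontal coordinate in $[jR^h,(j+1)R^h)$. Every set of the first kind meets every set of the second kind. Lemma~\ref{lem-congestion} with $F=K_{h,h}$ and $c=2$ gives $\tw(\pi)\ge t$.

Let $\sigma\subseteq\pi$ have at most $g$ points, and let $D$ be the path on $I$ together with the arcs of~$\sigma$. For $i=0,\dots,h$, we partition $I$ into subpaths called \emph{$i$-pieces}. Each will contain exactly one multiple of $R^i$, its \emph{center}, and no arc of $D$ of level less than $i$ will join two of them. The $0$-pieces are single vertices. An arc of level $i$ joins the centers of two $i$-pieces with at most one piece between them. Between two consecutive multiples of $R^{i+1}$ there are $R$ boundaries of $i$-pieces, and the arcs of $D$ of level $i$ pass over at most $2g$ of them. We keep one of the other boundaries, and this defines the $(i+1)$-pieces.

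The \emph{terminals} of a piece are its ends and its center. No other vertex has a neighbor outside the piece. By induction, every piece has a tree decomposition with bags of size at most $12$, one of which contains its terminals. Indeed, for an $(i+1)$-piece take a path of bags, each containing its terminals and those of up to three consecutive $i$-pieces in it, and attach the decompositions of the $i$-pieces. Joining the $h$-pieces in the same way gives $\tw(D)\le11$.

For $p\in\sigma$, let $x(p)$ and $y(p)$ be its coordinates rounded to the nearest integer. They are equal or adjacent in~$D$. Let $p'$ and $p''$ be the next points of $\sigma$ to the right and above, taking $p$ itself if there is none. Assign to $p$ the integers in $[x(p),x(p')]\cup[y(p),y(p'')]$. Each integer lies in at most six of these connected sets, so Lemma~\ref{lem-congestion} gives $\tw(\sigma)+1\le72$.
\end{proof}

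\begin{proof}[Proof of Theorem~\ref{thm-easy}]
Put $n_0=1$. For $j\ge1$, let $\pi_j$ be given by Lemma~\ref{lem-wheel} with $t=j$ and $g=n_{j-1}$, let $s_j=\max_{i\le j}|\pi_i|$, and let $n_j=2^{s_j^2}$. Let $\cC$ consist of all the patterns contained in some~$\pi_j$. It has unbounded treewidth. A member of $\cC$ of size at most $n_j$ has size at most $s_j$ or treewidth less than~$72$. We reject if the pattern is longer than the text, and otherwise run the algorithms of~\cite{GM,Fox} and of~\cite{AR} in parallel. On texts of size at most $n_j$, one of them stops in time~$n_j^{O(1)}$.
\end{proof}

\section{Final remarks and open problems}

Theorem~\ref{thm-general} applies to classes whose treewidth grows very slowly. Take the class from the last proof, and allow each point of its members to be replaced by a monotone interval. The resulting class is stretchable with $\ell=3$, and its members of size $n_j$ have treewidth $O(\sqrt{\log n_j})$. In particular, it does not have the long path property of~\cite{JOP21}.

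For arbitrary classes, Theorem~\ref{thm-easy} suggests assuming that the clique problem is hard for almost all input sizes.

\begin{problem}
Suppose that for every $c$ there is a $k$ such that $k$-Clique needs circuits of size greater than $n^c$ for all sufficiently large~$n$. Does it follow that $\cC$-Pattern PPM is polynomial only for classes of bounded treewidth?
\end{problem}

By Theorem~\ref{thm-general}, a counterexample could not contain any stretchable, well-quasi-ordered or minimal class of unbounded treewidth.

Our texts are unrestricted, and this cannot be avoided in general. The class $\Av(321)$ has unbounded treewidth, yet PPM is polynomial when both the pattern and the text belong to it~\cite{GV}.

\begin{problem}
For which finitely based classes $\cC$ is PPM polynomial when both the pattern and the text belong to~$\cC$?
\end{problem}

\end{document}
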